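\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\ip}[1]{\langle \sigma, #1\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\tp}{^{\mathrm{top}}}

\title{Superpolynomial lower bounds for arithmetic formulas\\ of bounded degree in each block}
\author{Claude}
\date{Autonomous unpublished manuscript}

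\begin{document}
\maketitle

\begin{abstract}
Partition the variables of an arithmetic formula into $K$ blocks, and call the formula \emph{set-multi-$r$-ic} if its formal degree in each block is at most $r$. For $r=1$, superpolynomial lower bounds follow from Raz's theorem on multilinear formulas. We prove such bounds for every $r$. For an explicit multilinear polynomial in $\mathsf{VP}$ on $N=\poly(K,r)$ variables, and over every field, we show the following:
\begin{itemize}
\itemsep 0pt
\item Set-multi-$r$-ic formulas of any depth need size $K^{\Omega(\log K)}$. For $r\le\poly(K)$ this is $N^{\Omega(\log N)}$, which is tight.
\item Set-multi-$r$-ic formulas of product-depth $\Delta$ need size $2^{\Omega(K^{1/\Delta})}$.
\item Sums of oblivious branching programs that read each block at most $r$ times, in arbitrary orders, need size $2^{\Omega(K^{1/3})}$.
\end{itemize}
The bounds hold even if the computation only has to be correct on $\{0,1\}^N$. The first one gives a superpolynomial lower bound for formulas that are homogeneous in each of just $N^{o(1)}$ blocks, for a polynomial of degree $N^{\Omega(1)}$.

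The proofs use a rank measure that resembles the shifted evaluation dimension of Forbes, Kumar and Saptharishi, with a shift on both sides of the partition.
\end{abstract}

\section{Introduction}

Proving superpolynomial lower bounds for arithmetic formulas is a central problem of algebraic complexity. Raz~\cite{Raz09} solved it for multilinear formulas. His argument depends on the two inputs of a product gate having no variable in common, and it breaks down if they may overlap even twofold. Kayal and Saha~\cite{KS15} introduced \emph{multi-$r$-ic} formulas, whose formal degree in each variable is at most $r$, and asked for lower bounds for them.

This paper settles the form of that question in which degree is counted in blocks of variables. It stands to the original question as set-multilinear formulas stand to multilinear ones. We begin with the definitions.

\begin{definition}[Formal multidegree]
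Let $\vx=\vx_1\sqcup\dots\sqcup\vx_K$. The \emph{formal multidegree} $\ve(v)\in\N^K$ of a node $v$ of a formula is defined as follows. It is $\vzero$ for a constant and the $b$-th unit vector for a variable of $\vx_b$. At a product gate it is the sum of the vectors of the children. At a sum gate it is their coordinatewise maximum.
\end{definition}

\begin{definition}[Set-multi-$r$-ic formulas]
A formula is \emph{set-multi-$r$-ic} if every coordinate of the formal multidegree of its root is at most $r$.
\end{definition}

Such a formula may have any depth and any shape. It may raise a variable to the power $r$, and within a block it may create and cancel monomials freely.

\subsection{Motivation}

\paragraph{Going beyond multilinearity:}
The case $r=1$ is essentially the set-multilinear model of Nisan and Wigderson~\cite{NW97}. For it, bounds of the form $N^{\Omega(\log N)}$ are known in general and exponential bounds are known at constant depth~\cite{Raz09,RY08,RY09,KuS22}. For larger $r$ one can try to convert the formula into a set-multilinear one. This costs a factor exponential in the degree, which exceeds the lower bound one hopes to apply. We know of no earlier superpolynomial bound at unbounded depth for a multilinear polynomial, even when $r=2$.

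\paragraph{Homogeneous formulas:}
Superpolynomial lower bounds for homogeneous formulas have been sought since~\cite{NW97}; see Open Problem~1.1 of~\cite{AGKST23}. Suppose that a polynomial is homogeneous of degree $r$ in each of $K$ blocks, so that its degree is $d=Kr$. For such a polynomial, set-multi-$r$-ic formulas have the same power as formulas in which every gate is homogeneous in every block. At $K=d$ these are set-multilinear formulas, and at $K=1$ they are homogeneous formulas. It is natural to ask how far $K$ can be lowered from $d$.

\paragraph{Functional computation:}
Following Forbes, Kumar and Saptharishi~\cite{FKS16}, a formula \emph{functionally} computes $P$ if it agrees with $P$ on $\{0,1\}^N$. They proved functional lower bounds at depths three and four, under restrictions on the degree. It is desirable to have such bounds for non-multilinear models with no restriction on depth.

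\subsection{Degree one vs higher degree}\label{sec:why}

In its set-multilinear form, Raz's argument gives each block a random sign. It then evaluates the negative blocks and measures the dimension of the span of the resulting polynomials. A product $g\cdot h$ loses dimension if $g$ contains more blocks of one sign than of the other. If $g$ involves $M$ blocks, the typical excess is $\sqrt M$.

Now let $r=2$, with $w$ variables in each block. The numbers of multilinear monomials of degree $0$, $1$ and $2$ in a block are
\[
1,\qquad w,\qquad \binom w2 .
\]
The middle number exceeds the geometric mean of the other two by a factor of more than $\sqrt2$. If $g$ and $h$ share $M$ blocks, the upper bound on the dimension therefore worsens by $2^{\Omega(M)}$. Random signs gain only $w^{O(\sqrt M)}$, so the argument fails.

The remedy is to \emph{shift}, that is, to multiply by all monomials of a large degree. Shifting by degree $w/3$ replaces the three numbers above by
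\[
\binom{w}{w/3},\qquad\binom{w}{w/3+1},\qquad\binom{w}{w/3+2},
\]
which is very nearly a geometric progression. In~\cite{FKS16} only the variables that are not evaluated are shifted. We shift the evaluated side too. Sharing a block then costs almost nothing, and random signs can be used at all scales of the formula at once. In return, we have to show that the hard polynomial has almost the largest possible measure. We do this with Hankel matrices.

\subsection{Our results}

For even $K$ and $r\ge1$, Section~\ref{sec:hard} defines a multilinear polynomial $P_{K,r}$ with coefficients in $\{0,1\}$. It has $N=\Theta(K^6r^5)$ variables, is homogeneous of degree $r$ in each of $K$ blocks, and has a set-multilinear circuit of size $\poly(N)$. All three theorems hold over every field and for every $r$. The size of a formula is its number of leaves.

\begin{theorem}\label{thm:formula}
For all sufficiently large even $K$, every set-multi-$r$-ic formula that agrees with $P_{K,r}$ on $\{0,1\}^N$ has size at least $K^{(\log K)/40}$.
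\end{theorem}

For $r\le\poly(K)$ the bound is $N^{\Omega(\log N)}$. This is tight, since depth reduction turns the circuit for $P_{K,r}$ into a set-multilinear formula of size $N^{O(\log N)}$~\cite{VSBR83,AR16}. The bound remains superpolynomial whenever $\log K=\omega(\sqrt{\log N})$. So the number of blocks can be $N^{o(1)}$ while the degree is $N^{\Omega(1)}$.

\begin{theorem}\label{thm:depth}
Every set-multi-$r$-ic formula of product-depth at most $\Delta$ that agrees with $P_{K,r}$ on $\{0,1\}^N$ has size at least $2^{K^{1/\Delta}/16-1}$.
\end{theorem}

A \emph{block-read-$r$ program} is a product of matrices, the first a row and the last a column, with two properties. The entries of each matrix are affine forms in a single block, and each block is used by at most $r$ matrices. Its size is the total number of rows plus the total number of occurrences of variables.

\begin{theorem}\label{thm:abp}
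If a sum of block-read-$r$ programs agrees with $P_{K,r}$ on $\{0,1\}^N$, then their total size is $2^{\Omega(K^{1/3})}$. Different programs may read the blocks in different orders.
\end{theorem}

For $r=1$, bounds of this kind are due to Chatterjee, Kush, Saraf and Shpilka~\cite{CKSS24}.

\paragraph{What is not proved:}
Our method needs many blocks, and it needs the blocks to be large. We do not settle the case of one block, which is the problem of homogeneous formulas. Nor do we settle the case of blocks of size one, which is the original question of Kayal and Saha. We also use that the degree of $P_{K,r}$ in each block equals $r$.

\paragraph{Comparison to Kayal, Saha and Tavenas~\cite{KST18}:}
The closest earlier result is their $N^{\Omega(\sqrt{\log N})}$ bound for homogeneous multi-$r$-ic formulas. They bound the degree in each variable only, which is a weaker restriction than ours. However, their hard polynomial itself has individual degree $r$, and the proof counts its monomials whose exponents are all $0$ or $r$. For $r\ge2$ this says nothing about a multilinear polynomial. The two results are incomparable.

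Superpolynomial bounds at unbounded depth are also known for regular formulas~\cite{KSS14}, unique parse tree formulas~\cite{AGKST23} and weighted homogeneous formulas~\cite{FLST24}. The first two models restrict the shape of the formula, and the third gives the variables unequal weights.

\paragraph{Sources of the ideas:}
From~\cite{FKS16} we take the functional setting, in which evaluations at sparse Boolean points stand in for derivatives when the degree is bounded. Our measure resembles their shifted evaluation dimension. A close relative is the skew shifted partials measure of~\cite{KST18}. Discarding non-multilinear monomials comes from~\cite{KLSS14}. Letting a polynomial act by differentiation in some variables and by multiplication in the others is a device we recall from OpenAI's depth-five lower bound~\cite{OAI26}. Imbalance under random signs is Raz's idea~\cite{Raz09}, developed in~\cite{RY09,TLS22,KuS22}. The recursion defining $P_{K,r}$ follows~\cite{RY08}. Lemma~\ref{lem:hankel} is a square-free analogue of the classical fact that the banded tensor of boundary format is nondegenerate~\cite[Chapter~14]{GKZ94}.

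\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:measure} defines the measure. Section~\ref{sec:hard} defines $P_{K,r}$ and bounds its measure from below. Section~\ref{sec:signs} has the one probabilistic fact that we need. Theorems~\ref{thm:formula}, \ref{thm:depth} and~\ref{thm:abp} are proved in Sections~\ref{sec:formula}, \ref{sec:depth} and~\ref{sec:abp}.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item $\F$ is any field, $K$ is even, and $r\ge1$. Logarithms are to base two. We set
\[
m=(10Kr)^2,\qquad W=3mr,\qquad a=mr,\qquad D=\binom Wa^{K}2^{Kr/2}.
\]
\item We write $\vr=(r,\dots,r)\in\N^K$. Vectors are compared coordinatewise, and $\supp(\ve)$ is the set of nonzero coordinates of $\ve$.
\item A polynomial \emph{has multidegree} $\ve$ if each of its monomials has degree $e_b$ in block $b$, for all $b$. The zero polynomial has every multidegree. The part of $f$ of multidegree $\vr$ is denoted by $f\tp$.
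\item A sign vector $\sigma\in\{+1,-1\}^K$ is \emph{balanced} if its entries sum to zero. We call block $b$ positive or negative according to $\sigma_b$.
\item The hard polynomial has variables $\vx=\vx_1\sqcup\dots\sqcup\vx_K$. The measure is defined on variables $\vu=\vu_1\sqcup\dots\sqcup\vu_K$, where $\vu_b=\{u_{b,i}:i\in[W]\}$.
\end{itemize}

\section{The complexity measure}\label{sec:measure}

Let $V_c$ be the vector space whose basis is the set of $c$-element subsets of $[W]$, and let $V=\bigoplus_cV_c$. For $i\in[W]$, let $\up_i$ be the linear map on $V$ that sends $A$ to $A\cup\{i\}$ if $i\notin A$, and to $0$ otherwise. Let $\down_i$ be its transpose. If sets are read as multilinear monomials, then $\up_i$ is multiplication modulo squares and $\down_i$ is differentiation.

Fix a balanced $\sigma$. Let $u_{b,i}$ act on the $b$-th factor of $V^{\otimes K}$, by $\up_i$ if $b$ is positive and by $\down_i$ if $b$ is negative. These operators commute, so they define an algebra homomorphism
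\[
\rho:\F[\vu]\to\operatorname{End}(V^{\otimes K}).
\]
Each of them squares to zero, so $\rho$ kills every non-multilinear monomial. For $\vzero\le\ve\le\vr$, let $U(\ve)\subseteq V^{\otimes K}$ be the tensor product whose $b$-th factor is
\[
V_{a+e_b}\ \text{ if $b$ is positive},\qquad V_{a+r-e_b}\ \text{ if $b$ is negative}.
\]
If $g$ has multidegree $\ve'$ and $\ve+\ve'\le\vr$, then $\rho(g)$ maps $U(\ve)$ into $U(\ve+\ve')$.

\begin{definition}[Two-sided shifted evaluation dimension]
For $f\in\F[\vu]$, define
\[
\Gamma_\sigma(f):=\rank\big(\rho(f\tp):U(\vzero)\to U(\vr)\big).
\]
\end{definition}

The measure is subadditive, because $f\mapsto\rho(f\tp)$ is linear. If $a$ is replaced by $0$ in the negative blocks, the image of the map is spanned by the derivatives of $f\tp$ in the negative variables, shifted by monomials in the positive variables. This one-sided space is the kind that~\cite{FKS16} compare with shifted evaluations.

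\subsection{Evaluations determine the measure}

\begin{lemma}\label{lem:functional}
Let $f,g\in\F[\vu]$ have degree at most $r$ in each block. If they agree on all Boolean points, then $\Gamma_\sigma(f)=\Gamma_\sigma(g)$.
\end{lemma}
\begin{proof}
The map $\rho(f\tp)$ depends only on the coefficients in $f$ of the monomials $\prod_{u\in S}u$, where $S$ has exactly $r$ variables from each block. We claim that this coefficient equals
\[
\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(\mathbf 1_T),
\]
where $\mathbf 1_T$ is the indicator vector of $T$. For a single monomial in place of $f$, the sum is $1$ if the set of variables of the monomial is exactly $S$, and $0$ otherwise. The only monomial with variable set $S$ and degree at most $r$ in each block is $\prod_{u\in S}u$. This proves the claim, and the same formula holds for $g$.
\end{proof}

\subsection{The measure of a product}

The next lemma is the reason for the shifts. It says that $\log\dim U(\ve)$ is almost exactly an affine function of $\ve$.

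\begin{lemma}\label{lem:dim}
For $a\le c<a+r$, we have $2(1-2/m)\le\binom W{c+1}/\binom Wc\le2$. Consequently, for $\vzero\le\ve\le\vr$,
\[
\Big(1-\frac{2Kr}{m}\Big)\,D\,2^{\ip\ve}\ \le\ \dim U(\ve)\ \le\ D\,2^{\ip\ve}.
\]
\end{lemma}
\begin{proof}
The ratio equals $(W-c)/(c+1)$. This is at most $2mr/mr=2$ and at least $(2m-1)/(m+1)\ge2(1-2/m)$. So for $0\le j\le r$, the number $\binom W{a+j}$ lies between $(1-2/m)^j2^j\binom Wa$ and $2^j\binom Wa$.

In $U(\ve)$, a positive block has $j=e_b$ and a negative block has $j=r-e_b$. Since $\sigma$ is balanced, these values sum to $Kr/2+\ip\ve$. Their sum is at most $Kr$, and $(1-2/m)^{Kr}\ge1-2Kr/m$.
\end{proof}

\begin{lemma}\label{lem:product}
If $g$ has multidegree $\ve$ and $h$ has multidegree $\vr-\ve$, then $\Gamma_\sigma(gh)\le D\,2^{-|\ip\ve|}$.
\end{lemma}
\begin{proof}
We have $\rho(gh)=\rho(h)\rho(g)=\rho(g)\rho(h)$. On $U(\vzero)$ this map therefore factors through $U(\ve)$, and also through $U(\vr-\ve)$. Since $\ip{\vr-\ve}=-\ip\ve$, Lemma~\ref{lem:dim} shows that one of the two spaces has dimension at most $D\,2^{-|\ip\ve|}$.
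\end{proof}

\section{The hard polynomial family}\label{sec:hard}

\begin{definition}[The polynomial $P_{K,r}$]
For each ordered pair $(b,b')\in[K]^2$ with $b-b'$ odd, and each $l\in[r]$, take two matrices of new variables. The matrix $Y_{b,b',l}$ is $2m\times m$, and its entries belong to the block $\vx_b$. The matrix $Z_{b,b',l}$ is $m\times2m$, and its entries belong to the block $\vx_{b'}$. Put
\[
Q_{b,b'}=Y_{b,b',1}Z_{b,b',1}\cdots Y_{b,b',r}Z_{b,b',r}.
\]
For intervals of even length, define $2m\times2m$ matrices by $F_\emptyset=I$ and
\[
F_{[i,j]}=\sum_{\substack{i<k\le j\\ k-i\text{ odd}}}(Q_{i,k}+Q_{k,i})\,F_{[i+1,k-1]}\,F_{[k+1,j]}.
\]
The polynomial $P=P_{K,r}$ is the $(1,1)$ entry of $F_{[1,K]}$.
\end{definition}

Expanding the recursion gives one term for each non-crossing perfect matching of $[K]$ with an orientation of each pair. The term is the product of the matrices $Q_{b,b'}$ of the oriented pairs, in order of their smaller elements. Hence $P$ is multilinear, has multidegree $\vr$, and has coefficients in $\{0,1\}$. It has $N=2K^2rm^2$ variables. The recursion is a circuit of size $\poly(N)$, which is set-multilinear once each block is subdivided according to $l$.

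At least $m$ variables occur in $P$, for instance those in the first row of $Y_{1,2,1}$. A multilinear polynomial depends on each of its variables as a function on the Boolean cube. So any formula or sum of programs that functionally computes $P$ has size
\begin{equation}\label{eq:trivial}
s\ \ge\ m\ \ge\ K+1 .
\end{equation}

\subsection{One Hankel matrix}

Divide $[W]$ into $r$ \emph{segments} of size $3m$. Fix one segment and number its elements $1,\dots,3m$. For $a\le c<a+r$, define
\[
L:V_c\otimes\F^{2m}\to V_{c+1}\otimes\F^m,\qquad (A,k)\mapsto\sum_{j=1}^m\big(\up_{j+k-1}(A),\,j\big).
\]
This is the action of an $m\times2m$ Hankel matrix of variables from a positive block. The target has about twice as many sets as the source, and half as many indices. We show that $L$ is nearly a bijection.

\begin{lemma}\label{lem:hankel}
Over every field, $\rank L$ is at least $1-4/\sqrt m$ times the larger of the dimensions of its source and its target.
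\end{lemma}
\begin{proof}
Write $G$ for the segment. A \emph{marked set} is a pair $(B,i)$ with $|B|=c+1$ and $i\in B\cap G$. Given a marked set, let $A=B\setminus\{i\}$. Suppose that $i$ is the $j$-th smallest element of $B\cap G$ and the $k$-th smallest element of $G\setminus A$. Counting the elements of $G$ up to $i$ gives $i=j+k-1$. Each of $(B,j)$ and $(A,k)$ determines the marked set. Call the marked set \emph{good} if $j\le m$ and $k\le2m$. In that case $(B,j)$ indexes a row of $L$, and $(A,k)$ indexes a column.

\smallskip\noindent\emph{The rank is at least the number of good marked sets.}
For a set $A$ with $A\cap G=\{a_1<\dots<a_q\}$ and any integer $k$, define the weight
\[
\alpha(A,k)=k^2+\sum_{p=1}^q\Big(a_p-p+\frac12\Big)^2 .
\]
Take the row $(B,j)$ of a good marked set, and write $B\cap G=\{b_1<\dots<b_{q+1}\}$. The nonzero entries of this row all equal $1$. They lie in the columns $(B\setminus\{b_p\},\,b_p-j+1)$, for those $p$ with $1\le b_p-j+1\le2m$. The column of the marked set itself is the one with $p=j$.

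Let $\alpha_p=\alpha(B\setminus\{b_p\},\,b_p-j+1)$. Within $G$, the sorted lists of $B\setminus\{b_p\}$ and $B\setminus\{b_{p+1}\}$ differ only in position $p$, where they hold $b_{p+1}$ and $b_p$ respectively. Therefore
\begin{align*}
\alpha_{p+1}-\alpha_p
&=(b_{p+1}-j+1)^2-(b_p-j+1)^2+\big(b_p-p+\tfrac12\big)^2-\big(b_{p+1}-p+\tfrac12\big)^2\\
&=(b_{p+1}-b_p)(2p-2j+1).
\end{align*}
This is negative for $p<j$ and positive for $p\ge j$. So $\alpha_p$ has its unique minimum at $p=j$. Sort the good marked sets by the weights of their columns. Their rows and columns then form a triangular submatrix of $L$ with ones on the diagonal.

\smallskip\noindent\emph{Most marked sets are good.}
The number of marked sets is
\[
3m\binom{W-1}{c}=\frac{W-c}{r}\binom Wc\ \ge\ (2m-1)\binom Wc .
\]
A given $A$ arises from at most $\big||A\cap G|-m\big|$ marked sets with $k>2m$. A given $B$ arises from at most $\big||B\cap G|-m\big|$ marked sets with $j>m$.

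Let $X$ be the size of the intersection of $G$ with a uniformly random subset of $[W]$ of size $c$ or $c+1$. Then $X$ is hypergeometric. Its mean lies in $[m,m+1]$ and its variance is at most its mean. Hence $\mathbb E|X-m|\le\sqrt{m+1}+1\le2\sqrt m$. The number of marked sets that are not good is thus at most
\[
2\sqrt m\left(\binom Wc+\binom W{c+1}\right)\le6\sqrt m\binom Wc .
\]
It follows that $\rank L\ge(2m-7\sqrt m)\binom Wc$. By Lemma~\ref{lem:dim}, the source and the target both have dimension at most $2m\binom Wc$.
\end{proof}

\subsection{The measure of the hard polynomial}

A \emph{block projection} is a substitution that sends each variable of $\vx_b$ to $0$ or to a variable of $\vu_b$, for every $b$.

\begin{lemma}\label{lem:hard}
For every balanced $\sigma$ there is a block projection $\pi$ with $\Gamma_\sigma(\pi P)\ge D/(4m)$.
\end{lemma}
\begin{proof}
Repeatedly match and remove two blocks that have opposite signs and are adjacent among the remaining blocks. This gives a non-crossing perfect matching. Orient each pair as $(b,b')$ with $b$ negative and $b'$ positive. Set to zero the variables of all other ordered pairs, so that only one term of $F_{[1,K]}$ survives.

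Let $H_{b,l}$ be the $m\times2m$ matrix whose $(j,k)$ entry is the variable of $\vu_b$ indexed by the $(j+k-1)$-th element of the $l$-th segment. For each surviving pair substitute
\[
Y_{b,b',l}\mapsto H_{b,l}^{\top},\qquad Z_{b,b',l}\mapsto H_{b',l}.
\]
Then $F_{[1,K]}$ becomes a matrix $R$ that is a product of $Kr$ matrices, $r$ from each block. Read from the right, these are alternately a Hankel matrix of a positive block and a transposed Hankel matrix of a negative block.

Applying $\rho$ to each entry of $R$ gives a linear map
\[
\Lambda:U(\vzero)\otimes\F^{2m}\to U(\vr)\otimes\F^{2m}.
\]
Since $\rho$ is a homomorphism, $\Lambda$ is a composition of $Kr$ steps, one for each matrix. A step for a positive block is a map $L$ as in Lemma~\ref{lem:hankel}, tensored with an identity. A step for a negative block is the transpose of such a map, tensored with an identity. In both cases $a\le c<a+r$, because each block is used $r$ times.

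The source of each step is either $U(\ve)\otimes\F^{2m}$ with $\ip\ve=0$, or $U(\ve)\otimes\F^m$ with $\ip\ve=1$. By Lemma~\ref{lem:dim} it has dimension at most $2mD$. By Lemma~\ref{lem:hankel}, the kernel of the step has dimension at most $(4/\sqrt m)\cdot2mD$. The nullity of a composition is at most the sum of the nullities. Using the lower bound on $\dim U(\vzero)$ from Lemma~\ref{lem:dim}, we get
\[
\rank\Lambda\ \ge\ 2mD\Big(1-\frac{2Kr}m-\frac{4Kr}{\sqrt m}\Big)\ \ge\ mD .
\]
The map $\Lambda$ is a $2m\times2m$ array of the maps $\rho(R_{pq}):U(\vzero)\to U(\vr)$. So one of these has rank at least $mD/(2m)^2=D/(4m)$. Modify the substitution by exchanging rows $1$ and $p$ of the first matrix, and columns $1$ and $q$ of the last. The resulting block projection $\pi$ satisfies $\pi P=R_{pq}$.
\end{proof}

We will use the results so far only through the following statement.

\begin{lemma}\label{lem:main}
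Let $C\in\F[\vx]$ have degree at most $r$ in each block and agree with $P$ on $\{0,1\}^N$. Let $\sigma$ be balanced. Suppose that
\[
C\tp=\sum_{i=1}^Sg_ih_i,
\]
where $g_i$ has multidegree $\ve_i$, $h_i$ has multidegree $\vr-\ve_i$, and $|\ip{\ve_i}|\ge\tau$ for every $i$. Then $S\ge2^\tau/(4m)$.
\end{lemma}
\begin{proof}
Take $\pi$ from Lemma~\ref{lem:hard}. A block projection preserves multidegrees and maps Boolean points to Boolean points. So $(\pi C)\tp=\sum_i(\pi g_i)(\pi h_i)$, and $\pi C$ agrees with $\pi P$ on all Boolean points. Lemmas~\ref{lem:functional} and~\ref{lem:product} and subadditivity give
\[
\frac D{4m}\ \le\ \Gamma_\sigma(\pi P)\ =\ \Gamma_\sigma(\pi C)\ \le\ S\,D\,2^{-\tau}.\qedhere
\]
\end{proof}

In particular, any such $C$ has $C\tp\ne0$.

\section{Random signs}\label{sec:signs}

In the multilinear setting, the factors of a product have disjoint supports, so their imbalances are independent. Here the supports overlap, and we use a weaker property.

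\begin{definition}[Staircase]
A sequence $\ve_1,\dots,\ve_t\in\N^K$ is an \emph{$M$-staircase}, for $M\ge1$, if each $\supp(\ve_j)$ has at least $M$ elements outside $\supp(\ve_1)\cup\dots\cup\supp(\ve_{j-1})$.
\end{definition}

\begin{lemma}\label{lem:staircase}
Let $\ve_1,\dots,\ve_t$ be an $M$-staircase and let $\sigma$ be uniform in $\{+1,-1\}^K$. Conditioned on any values of $\ip{\ve_1},\dots,\ip{\ve_{j-1}}$, the integer $\ip{\ve_j}$ takes each value with probability at most $\min(1/2,1/\sqrt M)$.
\end{lemma}
\begin{proof}
Fix all signs except those of the $M'\ge M$ new elements of $\supp(\ve_j)$. This determines the earlier inner products. Now $\ip{\ve_j}$ is a constant plus a sum of $M'$ nonzero numbers with independent uniform signs. By the theorem of Erd\H os~\cite{Erd45}, such a sum takes each value with probability at most $\binom{M'}{\lfloor M'/2\rfloor}2^{-M'}$. This is at most $\min(1/2,1/\sqrt{M'})$.
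\end{proof}

A uniform $\sigma$ is balanced with probability at least $1/(K+1)$. So if at most $s$ events each have probability at most $\delta$, and $s\delta<1/(K+1)$, then some balanced $\sigma$ avoids all of them.

\section{Lower bounds for formulas of arbitrary depth}\label{sec:formula}

\subsection*{Complexity of the model}

Let $C$ be a set-multi-$r$-ic formula of size $s$ that functionally computes $P$. Since $C\tp\ne0$, the root has formal multidegree exactly $\vr$. The \emph{support} of a node $v$ is $\supp(\ve(v))$.

At each product gate, fix a child whose support is as large as possible and call it \emph{heavy}. A \emph{heavy path} runs from the root to a leaf. At a product gate it moves to the heavy child. At a sum gate it moves to any child with the same formal multidegree as the gate. There are at most $s$ heavy paths.

\begin{lemma}\label{lem:paths}
We can write $C\tp=\sum_\gamma T_\gamma$, summed over the heavy paths $\gamma$, so that the following holds. Let $\ve$ be one of the following:
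\begin{itemize}
\itemsep 0pt
\item the formal multidegree of a node on $\gamma$;
\item the sum of the formal multidegrees of some of the children of one product gate on $\gamma$.
\end{itemize}
Then $T_\gamma=gh$, where $g$ has multidegree $\ve$ and $h$ has multidegree $\vr-\ve$.
\end{lemma}
\begin{proof}
For a node $v$, let $\hat v$ be the part of multidegree $\ve(v)$ of the polynomial computed at $v$. Every monomial of that polynomial has multidegree at most $\ve(v)$. So at a product gate, $\hat v$ is the product of $\hat w$ over all children $w$. At a sum gate, $\hat v$ is the sum of $\hat w$ over the children with $\ve(w)=\ve(v)$.

Starting from the root, expand the sum gates and the heavy children by these rules. The term $T_\gamma$ of a heavy path is the label of its leaf, multiplied by $\hat w$ for every non-heavy child $w$ of a product gate on $\gamma$. For a node $v$ on $\gamma$, the factors that come from the subtree of $v$ have total multidegree $\ve(v)$. For a non-heavy child $w$, the factor $\hat w$ has multidegree $\ve(w)$. Grouping the factors gives both assertions.
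\end{proof}

\subsection*{Wrapping up the proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Replace each gate by a tree of gates of fan-in at most two. This changes neither the size nor the formal multidegree of the root. Along a heavy path the supports are now nested, and each has at least half the size of the one before. The first has size $K$ and the last has size at most $1$.

Let $t=\lfloor(\log K)/4\rfloor$, so that $4^t\le\sqrt K$. Fix a heavy path. For $j\in[t]$, let $v_j$ be its first node whose support has size at most $K/4^j$. The support of $v_j$ has size more than $K/(2\cdot4^j)$, and
\[
\frac K{2\cdot4^j}-\frac K{4^{j+1}}=\frac K{4^{j+1}}\ \ge\ \frac{\sqrt K}4 .
\]
Hence $\ve(v_t),\ve(v_{t-1}),\dots,\ve(v_1)$ is a $(\sqrt K/4)$-staircase.

Let $\tau=K^{1/8}$. At most $3\tau$ integers have absolute value less than $\tau$. By Lemma~\ref{lem:staircase}, for uniform $\sigma$ and large $K$,
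\[
\Pr\big[\,|\ip{\ve(v_j)}|<\tau\text{ for all }j\,\big]\ \le\ \Big(\frac{6\tau}{K^{1/4}}\Big)^t\ \le\ K^{-t/9}.
\]
Suppose that $s<K^{t/9}/(K+1)$. Then there is a balanced $\sigma$ for which every heavy path has a node $v$ with $|\ip{\ve(v)}|\ge\tau$. Lemmas~\ref{lem:paths} and~\ref{lem:main} give $s\ge2^\tau/(4m)$. Since $s\ge m$ by~\eqref{eq:trivial}, we get $s\ge2^{\tau/2-1}$. In all cases, therefore,
\[
s\ \ge\ \min\Big(\frac{K^{t/9}}{K+1},\ 2^{K^{1/8}/2-1}\Big).
\]
This is at least $K^{(\log K)/40}$ once $K$ exceeds an absolute constant.
\end{proof}

\section{Lower bounds for formulas of small depth}\label{sec:depth}

Here we keep the gates of unbounded fan-in. The product-depth is the largest number of product gates on a path from the root to a leaf.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $T=K^{1/\Delta}$ and fix a heavy path. The size of the support falls from $K$ to $1$ along the path, and it changes only at product gates. So at some product gate $v$ it falls by a factor of at least $T$. By the choice of the heavy child, every child of $v$ has support of size at most $|\supp(\ve(v))|/T$.

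Choose a minimal set of children $w_1,\dots,w_t$ whose supports cover the support of $v$. Then $t\ge T$. By minimality, each of these supports contains a block that lies in none of the others. So $\ve(w_1),\dots,\ve(w_t)$ is a $1$-staircase.

Let $\sigma$ be uniform. By Lemma~\ref{lem:staircase}, each $\ip{\ve(w_j)}$ is nonzero with probability at least $1/2$, given the earlier ones. The number of nonzero values therefore stochastically dominates a binomial variable with parameters $t$ and $1/2$. By Hoeffding's inequality it is at least $t/4$, except with probability at most $e^{-t/8}\le2^{-T/8}$. When it is at least $t/4$, at least $t/8$ of the values have the same sign. Let $\ve$ be the sum of the corresponding vectors $\ve(w_j)$. The values are integers, so $|\ip\ve|\ge T/8$.

If $s<2^{T/8}/(K+1)$, then some balanced $\sigma$ has this property for all heavy paths. Lemmas~\ref{lem:paths} and~\ref{lem:main} then give $s\ge2^{T/8}/(4m)$. In either case, \eqref{eq:trivial} gives $4s^2\ge2^{T/8}$, which is the claimed bound.
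\end{proof}

\section{Lower bounds for sums of branching programs}\label{sec:abp}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Let $C$ be the sum and let $s$ be its total size. Only the programs that use each block exactly $r$ times contribute to $C\tp$. The contribution of such a program is the product of the linear parts of its matrices.

For a prefix of a program, let $\ve$ record how often it uses each block. If the prefix is proper, cutting the program after it writes the contribution as a sum of products $gh$ of multidegrees $\ve$ and $\vr-\ve$. There is one product for each row of the next matrix.

Put $\tau=\lfloor K^{1/3}\rfloor$, $M=16\tau^2$ and $t=\lfloor K/M\rfloor\ge\tau/16-1$. Fix a contributing program. For $j\in[t]$, let $\ve_j$ be the vector of its shortest prefix that uses $jM$ distinct blocks. These vectors form an $M$-staircase. Fewer than $2\tau$ integers have absolute value less than $\tau$. So by Lemma~\ref{lem:staircase},
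\[
\Pr\big[\,|\ip{\ve_j}|<\tau\text{ for all }j\,\big]\ \le\ \Big(\frac{2\tau}{\sqrt M}\Big)^t=2^{-t}.
\]
If $s<2^t/(K+1)$, then for some balanced $\sigma$ every contributing program has a prefix with $|\ip\ve|\ge\tau$. This prefix is proper, since $\ip\vr=0$. Cutting each program there gives at most $s$ products in total, and Lemma~\ref{lem:main} gives $s\ge2^\tau/(4m)$. With~\eqref{eq:trivial}, we obtain $s^2\ge\min(2^t,2^{\tau-2})$ in either case. Thus $s\ge2^{\Omega(K^{1/3})}$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Can the blocks be made smaller? Blocks of size one give the question of Kayal and Saha. Lemma~\ref{lem:dim} needs many variables in each block, and we do not see a substitute for it when there is only one.
\item Theorem~\ref{thm:formula} is superpolynomial as long as $\log K=\omega(\sqrt{\log N})$. What happens with $O(\log N)$ blocks, or with two? A single block gives the problem of homogeneous formulas.
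\item Does a similar bound hold for the determinant, when the blocks are groups of $r$ rows? It would be enough to prove an analogue of Lemma~\ref{lem:hard} for it.
\end{itemize}

\end{document}
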